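\documentclass[10pt]{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\bu{\boldsymbol{u}}
\def\bU{\boldsymbol{U}}
\def\bH{\boldsymbol{H}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\be{\boldsymbol{e}}
\def\bn{\boldsymbol{n}}
\def\bphi{\boldsymbol{\varphi}}
\def\bpsi{\boldsymbol{\psi}}
\def\bxi{\boldsymbol{\xi}}
\def\bet{\boldsymbol{\eta}}
\def\bsig{\boldsymbol{\sigma}}
\def\Dt{\Delta t}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{The exact added-mass threshold and unconditionally stable explicit Dirichlet--Neumann schemes for fluid-structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the explicit coupling of an incompressible, viscous fluid and an elastic structure by two unmodified solvers, one with Dirichlet and one with Neumann data, each called once per time step. For a class of first- and second-order schemes that contains the classical staggered scheme, we prove that a single generalized eigenvalue decides stability. Below an explicit threshold, the energy estimate and the optimal error estimate in time hold with constants independent of the mesh and of the time step. Above it, the scheme has an exponentially growing mode. For a thin structure it follows that a scalar relaxation of the transferred load makes explicit Dirichlet--Neumann coupling unconditionally stable and second-order accurate at every density ratio. For a thick structure the density ratio is not decisive under refinement: the usual ordering of the solvers becomes unstable, while the reversed ordering is stable and second-order accurate once $\Dt+h^2/\Dt$ is small. The results concern the linear, fully discrete problem on general polyhedral domains.
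\end{abstract}

\section{Introduction}

Fluid-structure interaction (FSI) problems are solved either monolithically or by partitioned methods, which keep separate solvers for the fluid and for the structure. A partitioned method is loosely coupled, or explicit, if it calls each solver once per time step. Its main attraction is that existing codes can be reused.

The most modular such method is the Dirichlet--Neumann (DN) scheme. The structure receives a load, the fluid receives a wall velocity, and neither solver is changed. For incompressible fluids this scheme suffers from the \emph{added-mass effect}. Causin, Gerbeau and Nobile \cite{CGN} proved, for an inviscid model, that it is unstable for every time step when the wall is lighter than the largest added mass of the fluid. F\"orster, Wall and Ramm \cite{FWR} found that each of a range of predictors and time integrators fails once the density ratio is large enough; see also \cite{vB}. For a thick solid, the normal mode analysis in \cite{BHS} shows instability on fine grids at any density ratio, and both orderings of the solvers are examined on model geometries in \cite{SBHS}.

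The convergence theory of loosely coupled schemes has therefore been built on modified interface conditions. For thin structures, the kinematically coupled scheme \cite{GGCC} moves the wall inertia into a Robin condition for the fluid. Fern\'andez \cite{Fer} and Buka\v{c} and Muha \cite{BM} proved unconditional stability and first-order convergence of its extensions. Optimal $L^2$ estimates and moving domains are treated in \cite{LSXY} and \cite{STT}. Second order is reached under a CFL condition in \cite{OTB}, and with two solves of each subproblem per step in \cite{BT}. For thick structures, the scheme discussed in \cite{BM} has an error of size $\Dt/\sqrt h$. Estimates uniform in $h$ are available for Robin--Robin coupling \cite{BDFG,BDFGR}. For recent developments see \cite{GR} and, for poroelastic structures, \cite{HWYZZ}.

Much less is known when the solvers cannot be modified. The closest work to ours is that of Dettmer and Peri\'c \cite{DP,DLKP}, who proposed to under-relax the transferred force from one time step to the next. Their analysis of low-dimensional model problems and their computations show that this can tolerate large added mass. The idea of relaxing across time steps is theirs. To our knowledge, however, no explicit DN scheme has been proved stable and convergent for the coupled partial differential equations at arbitrary densities. Nor do we know of an exact stability criterion for the classical scheme with a viscous fluid in a general domain.

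This paper settles both questions for the linear problem considered in \cite{BM}. Let $k\in\{1,2\}$ be the order of the backward differentiation formula (BDF) used by the two solvers. Let $\kappa$ be the spectral radius of the ordinary Dirichlet--Neumann sub-iteration for a backward Euler step of length $\Dt/(2k)$. We prove the following.
\begin{enumerate}
\item \emph{Exact threshold} (Theorem~\ref{thm:stab}, Corollary~\ref{cor:theta}). The explicit DN scheme with relaxation parameter $\theta$ is stable if $\theta<\theta_k(\kappa)$ and exponentially unstable if $\theta>\theta_k(\kappa)$, where
\begin{equation}\label{thetak}
\theta_1(\kappa)=\frac{2}{1+\kappa},\qquad \theta_2(\kappa)=1-\sqrt{\frac{\kappa}{1+\kappa}} .
\end{equation}
For the classical scheme, $k=\theta=1$, the threshold is $\kappa=1$.
\item \emph{Thin structures} (Theorem~\ref{thm:thin}). The number $\kappa$ is bounded independently of $\Dt$ and $h$. Hence, for any densities, a fixed $\theta$ gives an explicit DN scheme that is stable for all $\Dt$ and $h$ and has temporal error $\mathcal O(\Dt^k)$, uniformly in $h$.
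\item \emph{Thick structures} (Theorem~\ref{thm:thick}). At any densities, the DN ordering with a fixed predictor that uses the latest traction is unstable when $\Dt+h$ is small. The reversed ordering is stable, with temporal error $\mathcal O(\Dt^k)$, when $\Dt+h^2/\Dt$ is small.
\item \emph{The price} (Proposition~\ref{prop:opt}). The relaxation acts on a time scale of order $\kappa\Dt$. No scalar predictor that is stable for all systems with a given bound on $\kappa$ can respond faster.
\end{enumerate}

The main observation is a phase property. For a suitable predictor, the inertial, viscous and elastic contributions to the symbol of the scheme lie in a common open half-plane at every nonzero frequency except the highest one. Only the sawtooth mode can therefore cause instability. We turn this into an energy estimate by a multiplier, a technique that comes from control theory \cite{ZF} and from the analysis of multistep methods \cite{NO}.

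Section~\ref{sec:problem} describes the problem and Section~\ref{sec:scheme} the schemes. Stability is analyzed in Section~\ref{sec:stab} and convergence in Section~\ref{sec:error}. Section~\ref{sec:thick} treats thick structures and other extensions, and Section~\ref{sec:concl} concludes.

\section{Description of the problem}\label{sec:problem}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded, connected Lipschitz polyhedron. Its boundary consists of two nonempty unions of faces, the wall $\Gamma$ and the inflow and outflow part $\Sigma$. With $\bsig=-p\boldsymbol I+2\mu\boldsymbol D(\bu)$, where $\boldsymbol D$ is the symmetric gradient, the fluid satisfies
\[
\rho_f\partial_t\bu=\nabla\cdot\bsig,\quad \nabla\cdot\bu=0\quad\text{in }\Omega,\qquad \bsig\bn=-p_{in/out}(t)\bn\quad\text{on }\Sigma .
\]
A \emph{thin structure} of density $\rho_s$ and thickness $\epsilon$ is governed by
\[
\rho_s\epsilon\,\partial_{tt}\bet+\mathcal L_s\bet=-\bsig\bn,\quad \partial_t\bet=\bu\quad\text{on }\Gamma,\qquad \bet=0\quad\text{on }\partial\Gamma .
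\]
The operator $\mathcal L_s$ is given by a bounded symmetric form $a_S$ on $H^1_0(\Gamma)^d$ such that $a_S(\bet,\bet)\ge e_0\|\bet\|^2_{H^1(\Gamma)}$ for some $e_0>0$.

A \emph{thick structure} occupies a bounded, connected Lipschitz polyhedron $\Omega_S$ that is disjoint from $\Omega$ and meets it along $\Gamma$. With $\boldsymbol S(\bet)=2\mu_s\boldsymbol D(\bet)+\lambda_s(\nabla\cdot\bet)\boldsymbol I$, $\mu_s>0$, $\lambda_s\ge0$, it satisfies
\[
\rho_s\partial_{tt}\bet=\nabla\cdot\boldsymbol S(\bet)\quad\text{in }\Omega_S,\qquad \partial_t\bet=\bu,\quad \boldsymbol S(\bet)\bn=\bsig\bn\quad\text{on }\Gamma,
\]
and the rest of its boundary is free of traction.

\subsection{Weak formulation of the monolithic problem}

Each subsystem $j\in\{F,S\}$ has an inertial form $m_j$, a viscous form $c_j$ and an elastic form $a_j$. For the fluid,
\[
m_F(\bu,\bphi)=\rho_f\int_\Omega\bu\cdot\bphi,\qquad c_F(\bu,\bphi)=2\mu\int_\Omega\boldsymbol D(\bu):\boldsymbol D(\bphi),\qquad a_F=0 .
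\]
For the structure, $c_S=0$. In the thin case $m_S$ is $\rho_s\epsilon$ times the inner product of $L^2(\Gamma)$. In the thick case it is $\rho_s$ times that of $L^2(\Omega_S)$, and $a_S(\bet,\bphi)=\int_{\Omega_S}\boldsymbol S(\bet):\nabla\bphi$.

We use matching, quasi-uniform simplicial meshes of size $h\le h_0$, with $h_0\le1$ small. The velocity space $V_h\subset H^1(\Omega)^d$ consists of the Lagrange elements of degree $\ell$, possibly enriched by interior bubbles. The pressure space $Q_h$ contains the continuous piecewise linear functions. We assume that there is a Fortin operator $\Pi_h:H^1_0(\Omega)^d\to V_h\cap H^1_0(\Omega)^d$ with
\begin{equation}\label{fortin}
\int_\Omega q_h\nabla\cdot(\bphi-\Pi_h\bphi)=0\quad\forall q_h\in Q_h,\qquad
\|\bphi-\Pi_h\bphi\|_{L^2}+h\|\Pi_h\bphi\|_{H^1}\le Ch\|\bphi\|_{H^1}.
\end{equation}
The MINI element \cite{ABF} is an example.

Let $W$ be the space of traces of $V_h$ on $\Gamma$, restricted in the thin case to those that vanish on $\partial\Gamma$. Set
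\[
X_F=\Big\{\bphi\in V_h:\ \bphi|_\Gamma\in W,\ \int_\Omega q_h\nabla\cdot\bphi=0\ \ \forall q_h\in Q_h\Big\}.
\]
Let $X_S=W$ in the thin case, and let $X_S$ be the Lagrange space of degree $\ell$ on $\Omega_S$ in the thick case. Write $X_j^0=\{\bphi\in X_j:\bphi|_\Gamma=0\}$. The general theory uses only the following properties.

\medskip
\noindent{\bf (A)} \emph{The spaces are finite-dimensional and the trace maps $X_j\to W$ are onto. The forms are symmetric and positive semidefinite, $m_j$ is positive definite, and $a_F=0$. Moreover, $c_F$ is positive definite on $X_F^0$ and $a_S$ is positive definite on $X_S^0$.}
\medskip

Definiteness follows from Korn's inequality, and surjectivity for the fluid is proved in Lemma~\ref{lem:lift}. We write $\|\cdot\|_m$, $\|\cdot\|_c$, $\|\cdot\|_a$ for the associated seminorms.

Given loads $F_j(t)\in X_j'$, the monolithic Galerkin solution consists of velocities $\bU_j(t)\in X_j$, displacements $\bH_j$ with $\partial_t\bH_j=\bU_j$, and tractions $\Lambda_j(t)\in W'$ such that
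\begin{equation}\label{galerkin}
\begin{gathered}
m_j(\partial_t\bU_j,\bphi)+c_j(\bU_j,\bphi)+a_j(\bH_j,\bphi)=F_j(\bphi)+\langle\Lambda_j,\bphi|_\Gamma\rangle\quad\forall\bphi\in X_j,\\
\bU_F|_\Gamma=\bU_S|_\Gamma,\qquad \Lambda_F+\Lambda_S=0 .
\end{gathered}
\end{equation}
For the problem above, $F_F(\bphi)=-\int_\Sigma p_{in/out}\,\bphi\cdot\bn$ and $F_S=0$.

\section{The numerical scheme}\label{sec:scheme}

Let $t^n=n\Dt$. Unless stated otherwise, sequences vanish for $n\le0$. A power series $G(z)=\sum_iG_iz^i$ acts on a sequence by $(Gy)^n=\sum_iG_iy^{n-i}$, so that $z$ is the backward shift. The BDF derivative of order $k$ is $d_t=\delta(z)/\Dt$, where
\[
\delta(z)=1-z\quad(k=1),\qquad \delta(z)=\tfrac12(1-z)(3-z)\quad(k=2).
\]
We have $\delta(-1)=2k$ and, for $z=e^{-i\omega}$ with $0<\omega<\pi$,
\begin{equation}\label{delta}
\re\delta=\frac{|1-z|^{2k}}{2k},\qquad \im\delta>0,\qquad \alpha(\omega):=\arg\delta\in(0,\pi/2).
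\end{equation}
In particular, $\re\delta>0$ for $|z|\le1$, $z\ne1$. For a sequence $\bu$ in $X_j$ and $\bet=d_t^{-1}\bu$, put
\[
B_j(d_t)(\bu,\bphi)^n=m_j(d_t\bu^n,\bphi)+c_j(\bu^n,\bphi)+a_j(\bet^n,\bphi).
\]

We give the index $1$ to the subsystem that receives a load and the index $2$ to the one that receives a velocity. Thus $(1,2)=(S,F)$ in the DN ordering and $(1,2)=(F,S)$ in the reversed, or ND, ordering. A \emph{predictor} is a real rational function $P$ with no poles in $|z|\le1$ and with $P(0)=0$. For $n\ge1$ the scheme reads as follows.
\begin{itemize}
\item \textbf{Step 1: The Neumann sub-problem.} Given $g^n\in W'$, find $\bu_1^n\in X_1$ such that
\begin{equation}\label{step1}
B_1(d_t)(\bu_1,\bphi)^n=F_1^n(\bphi)-\langle g^n,\bphi|_\Gamma\rangle\quad\forall\bphi\in X_1 .
\end{equation}
\item \textbf{Step 2: The Dirichlet sub-problem.} Find $\bu_2^n\in X_2$ with $\bu_2^n|_\Gamma=\bu_1^n|_\Gamma$, and its reaction $\lambda^n\in W'$, such that
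\begin{equation}\label{step2}
B_2(d_t)(\bu_2,\bphi)^n=F_2^n(\bphi)+\langle\lambda^n,\bphi|_\Gamma\rangle\quad\forall\bphi\in X_2 .
\end{equation}
\item \textbf{Step 3: The new load.} Set $g^{n+1}=(P\lambda)^{n+1}$. Since $P(0)=0$, this involves only $\lambda^n,\lambda^{n-1},\dots$
\end{itemize}
In the DN ordering, Step 2 is a standard Stokes solve with a prescribed wall velocity, and $\lambda^n$ is the usual residual-based traction.

\emph{Predictors for the DN ordering.} Let $0<\theta<2/k$. For $k=1$ we take
\begin{equation}\label{relax1}
g^{n+1}=g^n+\theta(\lambda^n-g^n),
\end{equation}
which is the classical staggered scheme if $\theta=1$. For $k=2$ we take $g=g_1+g_2$, where
\begin{equation}\label{relax2}
g_i^{n+1}=g_i^n+\frac\theta2\,(3r_i^n-r_i^{n-1}),\qquad r_1=\lambda-g_1,\quad r_2=\lambda-g_1-g_2 .
\end{equation}
In both cases
\begin{equation}\label{PDN}
P(z)=1-\big(1+\theta A(z)\big)^{-k},\qquad A(z)=\frac{z\,\delta(z)}{(1-z)^2}.
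\end{equation}
Here $A$ is the summation operator of the $k$-step Adams--Bashforth method.

\emph{Predictors for the ND ordering.} We use the extrapolations
\begin{equation}\label{PND}
P(z)=2z-z^2\quad(k=1),\qquad P(z)=\tfrac12(5z-4z^2+z^3)\quad(k=2).
\end{equation}

The analysis depends only on the following properties.

\begin{definition}\label{def:adm}
A predictor is \emph{admissible} if $1-P$ vanishes to order at least $k$ at $z=1$, $P(-1)<0$, and for $z=e^{-i\omega}$, $0<\omega<\pi$, we have $P(z)\neq0$ and $\beta:=\arg P(z)$ satisfies
\[
\alpha-\pi<\beta<0\quad\text{(DN ordering)},\qquad 2\alpha-\pi<\beta<0\quad\text{(ND ordering)}.
\]
In the ND ordering we also require $\im P=\mathcal O(\re\delta)$ as $\omega\to0$.
\end{definition}

\begin{lemma}\label{lem:adm}
The predictors \eqref{PDN} and \eqref{PND} are admissible for their orderings. Their values at $z=-1$ are $1-(1-k\theta/2)^{-k}$ and $-(2k+1)$, respectively.
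\end{lemma}

\begin{proof}
Consider \eqref{PDN}. We have $A=(1-z)^{-1}-1+(k-1)z/2$. Hence $\re A\ge-k/2$ in the closed disc and $A(-1)=-k/2$. It follows that $\re(1+\theta A)>0$, so $P$ has no poles there. The simple pole of $A$ at $z=1$ gives $1-P$ a zero of order $k$.

On the unit circle $(1-z)^2/z=-|1-z|^2$, so $A=-\delta/|1-z|^2$ and $\arg A=\alpha-\pi$. Write $\arg(1+\theta A)=-\chi$ and $\arg(2+\theta A)=-\chi'$, with $0<\chi'<\chi<\pi/2$. If $k=1$, then $P=\theta A/(1+\theta A)$ has argument $\alpha-\pi+\chi\in(\alpha-\pi,0)$. If $k=2$, then $P=\theta A(2+\theta A)/(1+\theta A)^2$ has argument $\alpha-\pi+2\chi-\chi'\in(\alpha-\pi,\pi/2)$. This argument is negative because $\im P=-|1+\theta A|^{-2}\sin2\chi<0$.

Consider \eqref{PND}. Here $1-P=(1-z)^2$ for $k=1$ and $1-P=(1-z)^2(2-z)/2$ for $k=2$. On the circle both formulas give $\im P=-2\sin\omega\,\re\delta<0$. Moreover, $P=-\tilde P\,\delta^2/|1-z|^2$, with $\tilde P=2-z$ for $k=1$ and $\tilde P=2(5-4z+z^2)/(3-z)^2$ for $k=2$. We have $\im\tilde P>0$. For $k=2$ this follows from
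\[
\im\big[(5-4z+z^2)(3-\bar z)^2\big]=8\sin\omega\,(1-\cos\omega).
\]
Thus $\beta=2\alpha-\pi+\arg\tilde P\in(2\alpha-\pi,2\alpha)$, and $\im P<0$ gives $\beta<0$.
\end{proof}

\subsection{Comparison with the kinematically coupled $\beta$ scheme}

The scheme of \cite{BM} with $\beta=1$ satisfies the balance of forces exactly. Its splitting error is a mismatch of velocities, equal to $\Dt/(\rho_s\epsilon)$ times the increment of the traction, and the fluid solver must contain the wall inertia. In \eqref{step1}--\eqref{step2} the velocities match exactly, and the splitting error is the mismatch of forces $(1-P)\lambda$. For \eqref{PDN} its leading term is $(\Dt/\theta)^k\partial_t^k\lambda$.

The second-order rule \eqref{relax2} differs from the relaxed extrapolation of \cite{DP}. It is tied to the time integrator through the identity $\arg A=\alpha-\pi$, which is what makes an exact criterion possible.

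\section{Stability analysis}\label{sec:stab}

For $\re s>0$ let $B_j(s)=s\,m_j+c_j+s^{-1}a_j$, extended as a sesquilinear form to the complexified space. Its real part is positive definite. So each complex $\bw\in W$ has a unique extension $\bx\in X_j$ with $B_j(s)(\bx,\bphi)=0$ for all $\bphi\in X_j^0$. The corresponding Schur complement $Z_j(s):W\to W'$ is a symmetric matrix, analytic in $s$ and real for real $s$. It satisfies
\begin{equation}\label{rays}
Z_j(s)[\bw]:=\langle Z_j(s)\bw,\bar{\bw}\rangle=s\|\bx\|_m^2+\|\bx\|_c^2+s^{-1}\|\bx\|_a^2 .
\end{equation}
For $r>0$, $Z_j(r)[\bw]$ is the minimum of $B_j(r)(\bx,\bx)$ over all extensions of $\bw$. We define the \emph{added-mass number}
\begin{equation}\label{kappa}
\kappa(r)=\max_{\bw\ne0}\frac{Z_2(r)[\bw]}{Z_1(r)[\bw]} .
\end{equation}
The unrelaxed sub-iteration for a backward Euler step of length $1/r$ has iteration matrix $-Z_1(r)^{-1}Z_2(r)$. Hence $\kappa(r)$ can be computed by a power iteration with the two solvers.

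The discrete energy is $\mathcal E^n=\frac12\sum_j(\|\bu_j^n\|_m^2+\|\bet_j^n\|_a^2)$. We measure a sequence of loads on subsystem $j$ by
\begin{equation}\label{datanorm}
\|F\|_N=\inf\Big\{\Dt\sum_{n=1}^N\|\by_m^n\|_m+\Big(\Dt\sum_{n=1}^N\|\by_c^n\|_c^2\Big)^{1/2}+\Dt\sum_{n=1}^N\|d_t\by_a^n\|_a\Big\}.
\end{equation}
The infimum is taken over all representations $F^n=m_j(\by_m^n,\cdot)+c_j(\by_c^n,\cdot)+a_j(\by_a^n,\cdot)$ by sequences in $X_j$. By Young's inequality, $\|GF\|_N\le\big(\sum_i|G_i|\big)\|F\|_N$ for every scalar series $G$.

\begin{theorem}\label{thm:stab}
Assume (A), let $P$ be admissible, and set
\[
\Theta=|P(-1)|\,\kappa(2k/\Dt).
\]
\begin{enumerate}
\item[(i)] If $\Theta\le1-\gamma$ with $\gamma>0$, then for every $N$ the solution of Steps 1--3 satisfies
\begin{equation}\label{energy}
\max_{n\le N}\mathcal E^n+\Dt\sum_{n=1}^N\sum_j\|\bu_j^n\|_c^2\le C\big(\|F_1\|_N+\|F_2\|_N\big)^2 ,
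\end{equation}
where $C$ depends only on $k$, $P$ and $\gamma$.
\item[(ii)] If $\Theta>1$, there is $z_*\in(-1,0)$ such that the unforced recursion has a nonzero solution proportional to $z_*^{-n}$. Some load applied in a single step produces growth at least at this rate. If $\Theta\ge1+\gamma$, one can take $|z_*|\le1-c$, where $c>0$ depends only on $k$, $P$ and $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use three lemmas, which are stated and proved after this proof.

\emph{Reduction to the interface.} From now on $Z_j$ also denotes the power series of $Z_j(\delta(z)/\Dt)$. Let $\bw^n$ be the common trace of $\bu_1^n$ and $\bu_2^n$. Let $\bx_j$ solve the time-discrete Dirichlet problem for subsystem $j$ with trace $\bw$ and no load. Its reaction is $Z_j\bw$. Let $\by_j[F]$ solve the Dirichlet problem with zero trace and load $F$, and let $\lambda_j[F]$ be its reaction. These maps commute with scalar power series.

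We have $\bu_j=\bx_j+\by_j[F_j]$. By \eqref{step1}, the reaction of $\bu_1$ is $-P\lambda$. Therefore
\begin{equation}\label{interface}
T\bw=-\lambda_1[F_1]-\lambda_2[PF_2],\qquad T:=Z_1+PZ_2 .
\end{equation}

\emph{Proof of (i).} For any positive semidefinite symmetric form $(\cdot,\cdot)$ we have
\begin{equation}\label{Gstab}
\Dt\sum_{i=1}^n(d_tx^i,x^i)\ge\tfrac14(x^n,x^n).
\end{equation}
This follows by summing the identity $2(a-b)a=a^2-b^2+(a-b)^2$ if $k=1$, and the identity
\[
2(3a-4b+c)a=a^2-b^2+(2a-b)^2-(2b-c)^2+(a-2b+c)^2
\]
if $k=2$. For sequences in $X_j$ put $[\bx,\by]_n=\Dt\sum_{i\le n}B_j(d_t)(\bx,\by^i)^i$ and $[\bx]_n^2=[\bx,\bx]_n$. By \eqref{Gstab},
\begin{equation}\label{coercive}
[\bx]_n^2\ge\tfrac14\|\bx^n\|_m^2+\tfrac14\|d_t^{-1}\bx^n\|_a^2+\Dt\sum_{i\le n}\|\bx^i\|_c^2 .
\end{equation}
So $[\cdot]_n$ is a seminorm, and $|[\bx,\by]_n+[\by,\bx]_n|\le2[\bx]_n[\by]_n$. Write $[\bx]_*=\max_{n\le N}[\bx]_n$.

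Let $\by=\by_j[F]$. Testing its equation with $\by$ and using Lemma~\ref{lem:data} gives $[\by]_*\le6\|F\|_N$. Since $\by$ has zero trace, $[\bx_j,\by]_n=0$. Testing the equation of $\by$ with $\bx_j$, we therefore obtain, for $n\le N$,
\begin{align}
\Big|\Dt\sum_{i\le n}\langle\lambda_j[F]^i,\bw^i\rangle\Big|
&=\Big|[\by,\bx_j]_n+[\bx_j,\by]_n-\Dt\sum_{i\le n}F^i(\bx_j^i)\Big|\notag\\
&\le18\|F\|_N[\bx_j]_* .\label{cross}
\end{align}

Let $M$ and $c_1$ be given by Lemma~\ref{lem:mult}. Since $\Dt\sum_{i\le n}\langle(Z_j\bw)^i,\bw^i\rangle=[\bx_j]_n^2$, that lemma, \eqref{interface} and \eqref{cross} yield
\[
c_1\big([\bx_1]_n^2+[\bx_2]_n^2\big)\le\Dt\sum_{i\le n}\langle(MT\bw)^i,\bw^i\rangle
\le18\|MF_1\|_N[\bx_1]_*+18\|MPF_2\|_N[\bx_2]_* .
\]
The coefficients of $M$ and $MP$ are absolutely summable. Taking the maximum over $n\le N$ gives $[\bx_1]_*+[\bx_2]_*\le C(\|F_1\|_N+\|F_2\|_N)$. The same bound then holds for $\bu_j=\bx_j+\by_j[F_j]$, and \eqref{coercive} proves \eqref{energy}.

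\emph{Proof of (ii).} The following argument applies to any predictor. Suppose that for some real $z_1\in[-1,1)$,
\begin{equation}\label{negative}
P(z_1)<0\quad\text{and}\quad |P(z_1)|\,\kappa\big(\delta(z_1)/\Dt\big)>1 .
\end{equation}
Between $0$ and $z_1$ the matrix $T(z)$ is real, symmetric and continuous. It is positive definite at $0$ and has a negative eigenvalue at $z_1$. Hence $T(z_*)\bw_*=0$ for some $\bw_*\ne0$ and some $z_*$ strictly between $0$ and $z_1$. Extend $\bw_*$ to the two subsystems with $s=\delta(z_*)/\Dt$ and multiply by $z_*^{-n}$. This gives a solution of the unforced recursion.

Furthermore, $T(z)^{-1}G$ has a pole at $z_*$ for some $G\in W'$. If the only load is $F_1^1(\bphi)=\langle G,\bphi|_\Gamma\rangle$, then $\sum_n\bw^nz^n=zT(z)^{-1}G$. Thus $\limsup_n\|\bw^n\|^{1/n}\ge1/|z_*|$.

If $\Theta>1$, then \eqref{negative} holds with $z_1=-1$. If $\Theta\ge1+\gamma$, Lemma~\ref{lem:cont} shows that it holds with $z_1=-1+c$ for some $c=c(k,P,\gamma)>0$.
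\end{proof}

\begin{lemma}[Loads]\label{lem:data}
For every sequence $\bphi$ in $X_j$ and every $n\le N$,
\[
\Big|\Dt\sum_{i\le n}F^i(\bphi^i)\Big|\le6\|F\|_N[\bphi]_* .
\]
Moreover, $\max_{n\le N}\|\by^n\|_a\le4\Dt\sum_{n\le N}\|d_t\by^n\|_a$ for every sequence $\by$.
\end{lemma}

\begin{proof}
The terms with $\by_m$ and $\by_c$ in \eqref{datanorm} are bounded by the Cauchy--Schwarz inequality and \eqref{coercive}. For the third term put
\[
\{\bx,\by\}_n=\Dt\sum_{i\le n}a_j(d_t\bx^i,\by^i),\qquad \{\bx\}_n^2=\{\bx,\bx\}_n,\qquad L=\Dt\sum_{i\le N}\|d_t\by_a^i\|_a .
\]
By \eqref{Gstab}, $\{\by_a\}_n^2\le L\max_i\|\by_a^i\|_a\le2L\max_i\{\by_a\}_i$. So $\{\by_a\}_n\le2L$ and $\|\by_a^n\|_a\le4L$, which is the second assertion. Let $\bxi=d_t^{-1}\bphi$, so that $\{\bxi\}_n\le[\bphi]_n$. The term to be bounded is $\{\bxi,\by_a\}_n$, and
\[
|\{\bxi,\by_a\}_n|\le2\{\bxi\}_n\{\by_a\}_n+|\{\by_a,\bxi\}_n|\le4L[\bphi]_*+2L[\bphi]_* .
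\]
\end{proof}

\begin{lemma}[Continuity]\label{lem:cont}
If $r>0$ and $\nu:=|s/r-1|\le1/4$, then
\[
|Z_j(s)[\bw]-Z_j(r)[\bw]|\le6\nu\,Z_j(r)[\bw].
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm defined by $B_j(r)$. In this norm the form $B_j(s)-B_j(r)$ is bounded by $2\nu$. Let $\bx$ and $\by$ be the extensions of $\bw$ for the parameters $s$ and $r$. Since $\bx-\by\in X_j^0$,
\[
Z_j(s)[\bw]=B_j(s)(\bx,\bx)=B_j(s)(\bx,\by),\qquad Z_j(r)[\bw]=\|\by\|^2=B_j(r)(\bx,\by).
\]
The first chain of equalities gives $(1-2\nu)\|\bx\|^2\le(1+2\nu)\|\bx\|\|\by\|$, so $\|\bx\|\le3\|\by\|$. The difference is therefore at most $2\nu\|\bx\|\|\by\|\le6\nu\|\by\|^2$.
\end{proof}

\begin{lemma}[Multiplier]\label{lem:mult}
Under the assumptions of Theorem~\ref{thm:stab}(i) there are a constant $c_1>0$ and a real power series $M$ with absolutely summable coefficients, both depending only on $k$, $P$ and $\gamma$, such that for every sequence $\bw$ and every $n$,
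\[
\sum_{i\le n}\langle(MT\bw)^i,\bw^i\rangle\ge c_1\sum_{i\le n}\big\langle((Z_1+Z_2)\bw)^i,\bw^i\big\rangle .
\]
\end{lemma}

\begin{proof}
Put $Z=Z_1+Z_2$, fix a complex vector $\bw$, and let $z=e^{-i\omega}$ with $0<\omega\le\pi$. By \eqref{rays}, $Z_F[\bw]$ is a nonnegative combination of $\delta$ and $1$, and $Z_S[\bw]$ is a nonnegative combination of $\delta$, $1$ and $1/\delta$. All constants below depend only on $k$, $P$ and $\gamma$.

\emph{Low frequencies.} As $\omega\to0$ we have $P\to1$, $\beta\to0$ and $\alpha\to\pi/2$. For small $\omega$ it follows that $\re P\ge\frac12$. Since $\beta<0$, we also have $|\alpha+\beta|\le\alpha$, so $\re(P\delta)\ge|P|\re\delta\ge\frac12\re\delta$. In the ND ordering we have in addition
\[
\re(P/\delta)\ge\frac{\re P\,\re\delta-|\im P|\,|\delta|}{|\delta|^2}\ge\tfrac12\re(1/\delta)
\]
for small $\omega$, because $\im P=\mathcal O(\re\delta)$ and $\delta\to0$. Hence $\re T[\bw]\ge\frac12\re Z[\bw]$ for small $\omega$.

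\emph{High frequencies.} Let $r_0=2k/\Dt$. By assumption, $|P(-1)|Z_2(r_0)[\bw]\le(1-\gamma)Z_1(r_0)[\bw]$. As $\omega\to\pi$, the ratio $s/r_0=\delta(z)/\delta(-1)$ tends to $1$. For $\omega$ close to $\pi$, Lemma~\ref{lem:cont} therefore gives
\[
\re T[\bw]\ge\tfrac\gamma2Z_1(r_0)[\bw],\qquad \re Z[\bw]\le CZ_1(r_0)[\bw].
\]
Together with the previous step, this provides $\omega_0\in(0,\pi/2)$ and $c_0\in(0,\frac12]$ such that
\begin{equation}\label{ends}
\re T[\bw]\ge c_0\re Z[\bw]\qquad\text{for }\omega\in(0,\omega_0]\cup[\pi-\omega_0,\pi].
\end{equation}

\emph{Intermediate frequencies.} The number $T[\bw]$ is a nonnegative combination of
\[
\delta,\ 1,\ 1/\delta,\ P\delta,\ P\quad\text{(DN ordering)},\qquad\qquad \delta,\ 1,\ P\delta,\ P,\ P/\delta\quad\text{(ND ordering)}.
\]
By \eqref{delta} and Definition~\ref{def:adm}, all these numbers have arguments in $(\alpha-\pi,\alpha]$ when $0<\omega<\pi$. On the compact interval $I=[\omega_0/2,\pi-\omega_0/2]$ the arguments lie in $[\alpha-\pi+2\nu,\alpha]$ for some $\nu\in(0,\pi/2)$, and $|P|$ is bounded below.

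Let $\psi_1=\pi/2-\alpha-\nu\in(-\pi/2,\pi/2)$. Multiplication by $e^{i\psi_1}$ moves all the arguments into $[-\pi/2+\nu,\pi/2-\nu]$. After decreasing $c_0$, we obtain
\begin{equation}\label{middle}
\re\big(e^{i\psi_1}T[\bw]\big)\ge c_0\re Z[\bw]\qquad\text{for }\omega\in I .
\end{equation}

\emph{Construction of $M$.} Let $\chi$ be a smooth function with values in $[0,1]$ that is supported in $I$ and equals $1$ on $[\omega_0,\pi-\omega_0]$. Put $\psi=\chi\psi_1$. We can write $e^{i\psi}=a+be^{i\psi_1}$ with $a,b\ge0$ and $a+b\ge1$. So \eqref{ends} and \eqref{middle} give $\re(e^{i\psi}T[\bw])\ge c_0\re Z[\bw]$ on all of $(0,\pi]$.

The odd periodic extension of $\psi$ is smooth. Hence $\psi(\omega)=\sum_{l\ge1}b_l\sin l\omega$ with rapidly decreasing real coefficients $b_l$. Define
\[
M(z)=\exp\Big(-\sum_{l\ge1}b_lz^l\Big),\qquad c_1=c_0\min_{|z|=1}|M(z)|,\qquad H=MT-c_1Z .
\]
The function $M$ is smooth on the closed disc, its coefficients are real and absolutely summable, and $\arg M(e^{-i\omega})=\psi(\omega)$. Thus $\re H[\bw]\ge0$ for $0<\omega\le\pi$. The matrix $H$ is symmetric and has real Taylor coefficients, so $H(\bar z)[\bw]=\overline{H(z)[\bw]}$. The inequality therefore holds on the whole circle except at $z=1$.

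\emph{Passage to the disc.} The function $\re H[\bw]$ is harmonic for $|z|<1$ and continuous up to the circle except at $z=1$. By the definiteness assumptions in (A), $Z_F(s)$ and $sZ_S(s)$ are analytic near $s=0$. The value $K$ of $sZ_S(s)$ at $s=0$ is the Schur complement of $a_S$, so it is positive semidefinite. Since $P(1)=1$, near $z=1$ we have
\[
H(z)[\bw]=\big(M(1)-c_1\big)\frac{\Dt\,K[\bw]}{\delta(z)}+\mathcal O(1).
\]
The real part of the first term is nonnegative, because $M(1)\ge c_1$. Hence $\re H[\bw]$ is bounded below. The minimum principle with one exceptional boundary point gives $\re H[\bw]\ge0$ for $|z|<1$.

\emph{Return to sequences.} This last step is classical; compare \cite{BLS}. For a real sequence put $\hat{\bw}(z)=\sum_{i\le n}\bw^iz^i$. For $\varrho<1$, Parseval's identity on the circle $|z|=\varrho$ gives
\[
\sum_{i\le n}\varrho^{2i}\langle(H\bw)^i,\bw^i\rangle=\frac1{2\pi}\int_0^{2\pi}\re H(z)[\hat{\bw}(z)]\Big|_{z=\varrho e^{-i\omega}}\,d\omega\ge0 .
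\]
Letting $\varrho\to1$ finishes the proof.
\end{proof}

By Lemma~\ref{lem:adm}, the condition $\Theta<1$ for \eqref{PDN} reads $(1-k\theta/2)^{-k}<1+1/\kappa$. Solving for $\theta$ gives the criterion announced in the introduction.

\begin{corollary}\label{cor:theta}
Let $\kappa=\kappa(2k/\Dt)$ and let $\theta_k$ be given by \eqref{thetak}. The DN scheme with \eqref{relax1} or \eqref{relax2} satisfies \eqref{energy} if $\theta<\theta_k(\kappa)$, and it has an exponentially growing mode if $\theta>\theta_k(\kappa)$. In particular, the classical staggered scheme is stable if $\kappa(2/\Dt)<1$ and unstable if $\kappa(2/\Dt)>1$.
\end{corollary}

\begin{remark}
Estimate \eqref{energy} also covers nonzero initial data, with the predictor started from zero. For $k=1$, initial values $\bu_j^0$ and $\bet_j^0$ amount to the load $m_j(\bu_j^0,\cdot)/\Dt$ in the first step and the load $-a_j(\bet_j^0,\cdot)$ in every step. The norm \eqref{datanorm} of these loads is at most $\|\bu_j^0\|_m+\|\bet_j^0\|_a$. Starting values for $k=2$ are included in the same way.
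\end{remark}

\section{Error analysis}\label{sec:error}

We compare the scheme with the Galerkin solution \eqref{galerkin} on the same mesh. This isolates the error of the time discretization and of the splitting. The remaining spatial error is that of the monolithic method, and no spatial regularity is needed here.

Let $|F|_j$ be the norm on $X_j'$ dual to $(\|\cdot\|_m^2+\|\cdot\|_c^2)^{1/2}$. We assume that the system starts from rest, and that the loads vanish for $t\le0$ and belong to $H^{k+1}(-\infty,T_f;X_j')$, where $T_f$ is the final time. Set
\[
\mathcal D^2=\sum_j\sum_{l=0}^{k+1}\int_0^{T_f}|\partial_t^lF_j|_j^2\,dt .
\]
For the pressure-driven problem, the trace and Korn inequalities give $\mathcal D\le C\|p_{in/out}\|_{H^{k+1}(0,T_f;L^2(\Sigma))}$ with $C$ independent of $h$.

\begin{theorem}\label{thm:error}
Under the assumptions of Theorem~\ref{thm:stab}(i), let $F_j^n=F_j(t^n)$ and $N\Dt\le T_f$. Then, for $j\in\{F,S\}$,
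\begin{multline}\label{error}
\max_{n\le N}\Big(\|\bu_j^n-\bU_j(t^n)\|_m+\|\bet_j^n-\bH_j(t^n)\|_a\Big)
+\Big(\Dt\sum_{n=1}^N\|\bu_j^n-\bU_j(t^n)\|_c^2\Big)^{1/2}\\
\le C(1+T_f)^{3/2}\,\Dt^k\,\mathcal D ,
\end{multline}
where $C$ depends only on $k$, $P$ and $\gamma$.
\end{theorem}

\begin{proof}
Differentiate \eqref{galerkin} $l\le k+1$ times in time, test with $\partial_t^l\bU_j$, and sum over $j$. The tractions cancel, and we obtain
\begin{equation}\label{timereg}
\sup_{t\le T_f}\big(\|\partial_t^l\bU_j\|_m+\|\partial_t^l\bH_j\|_a\big)+\Big(\int_0^{T_f}\|\partial_t^l\bU_j\|_c^2\,dt\Big)^{1/2}\le C(1+T_f)^{1/2}\mathcal D .
\end{equation}

We identify functions of time with their sequences of nodal values. Let $\be_j=\bu_j-\bU_j$ and $\bxi_j=d_t^{-1}\bU_j-\bH_j$, and define
\[
\mathcal R_j=-m_j(d_t\bU_j-\partial_t\bU_j,\cdot)-a_j(\bxi_j,\cdot).
\]
Subtracting \eqref{galerkin} from \eqref{step1}--\eqref{step2} shows that $(\be_1,\be_2,\lambda-\Lambda_2)$ solves Steps 1--3 with the loads
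\[
\mathcal R_1+\mathcal R^{sp}\quad\text{and}\quad\mathcal R_2,\qquad \mathcal R^{sp}(\bphi)=\langle(1-P)\Lambda_2,\bphi|_\Gamma\rangle .
\]

Note that $d_t\bxi_j=\partial_t\bH_j-d_t\bH_j$. Taylor's formula with integral remainder gives
\begin{align}
\|\mathcal R_j\|_N&\le\Dt\sum_{n\le N}\big(\|(d_t\bU_j-\partial_t\bU_j)^n\|_m+\|d_t\bxi_j^n\|_a\big)\notag\\
&\le C\Dt^k\int_0^{T_f}\big(\|\partial_t^{k+1}\bU_j\|_m+\|\partial_t^{k+1}\bH_j\|_a\big)\,dt .\label{trunc}
\end{align}

To bound the splitting error, we express the traction through the equation of subsystem $1$:
\[
\langle\Lambda_2,\bphi|_\Gamma\rangle=F_1(\bphi)-m_1(\partial_t\bU_1,\bphi)-c_1(\bU_1,\bphi)-a_1(\bH_1,\bphi).
\]
By the Riesz theorem, $F_1=m_1(\by,\cdot)+c_1(\by,\cdot)$ with $\|\by\|_m^2+\|\by\|_c^2=|F_1|_1^2$, and likewise for its time derivatives. Also, $1-P$ is $(1-z)^k$ times a series with absolutely summable coefficients. The $k$th backward difference of a function is $\Dt^k$ times an average of its $k$th derivative. Hence
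\begin{multline*}
\|\mathcal R^{sp}\|_N\le C\Dt^k\Big[(1+T_f)^{1/2}\mathcal D+\Big(\int_0^{T_f}\|\partial_t^k\bU_1\|_c^2\,dt\Big)^{1/2}\\
+\int_0^{T_f}\big(\|\partial_t^{k+1}\bU_1\|_m+\|\partial_t^{k+1}\bH_1\|_a\big)\,dt\Big].
\end{multline*}

By \eqref{timereg}, all these loads have norm at most $C(1+T_f)^{3/2}\Dt^k\mathcal D$. Theorem~\ref{thm:stab} now bounds $\be_j$ and $d_t^{-1}\be_j$. Finally, $\bet_j-\bH_j=d_t^{-1}\be_j+\bxi_j$, and $\|\bxi_j^n\|_a$ is bounded by Lemma~\ref{lem:data} and \eqref{trunc}.
\end{proof}

We now show that, for a thin structure, one value of $\theta$ serves for all meshes and all time steps.

\begin{theorem}\label{thm:thin}
Consider a thin structure and the DN ordering. There is a constant $C_\Omega$, depending only on $\Omega$, $\Gamma$, the finite elements and the mesh regularity, such that
\begin{equation}\label{kappa0}
\kappa(r)\le\kappa_0:=C_\Omega\Big(\frac{\rho_f}{\rho_s\epsilon}+\frac{\mu}{\sqrt{\rho_s\epsilon\,e_0}}\Big)\qquad\text{for all }r>0,\ h\le h_0 .
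\end{equation}
Consequently, let the positive physical parameters be arbitrary, let $k\in\{1,2\}$, and fix $0<\theta<\theta_k(\kappa_0)$. Then the explicit DN scheme with \eqref{relax1} or \eqref{relax2} satisfies the energy estimate \eqref{energy} and the error estimate \eqref{error} for all $\Dt>0$ and all $h\le h_0$. The constants depend only on $k$, $\theta$ and $\kappa_0$.
\end{theorem}

\begin{proof}
Let $\bw\in W$. Using the extension from Lemma~\ref{lem:lift} below in the minimum principle for $Z_F$, we get
\[
Z_F(r)[\bw]\le C\big(r\rho_f\|\bw\|_{L^2(\Gamma)}^2+\mu\|\bw\|_{L^2(\Gamma)}\|\bw\|_{H^1(\Gamma)}\big).
\]
On the other hand,
\[
Z_S(r)[\bw]\ge r\rho_s\epsilon\|\bw\|_{L^2(\Gamma)}^2+\frac{e_0}{r}\|\bw\|_{H^1(\Gamma)}^2\ge2\sqrt{\rho_s\epsilon\,e_0}\,\|\bw\|_{L^2(\Gamma)}\|\bw\|_{H^1(\Gamma)} .
\]
This proves \eqref{kappa0}. Theorems~\ref{thm:stab} and~\ref{thm:error} then apply with $\gamma=1-|P(-1)|\kappa_0>0$.
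\end{proof}

\begin{lemma}[Lifting]\label{lem:lift}
The trace map $X_F\to W$ is onto. In the thin case every $\bw\in W$ has an extension $\bx\in X_F$ such that, with $C$ independent of $h$,
\[
\|\bx\|_{L^2(\Omega)}\le C\|\bw\|_{L^2(\Gamma)},\qquad \|\bx\|_{H^1(\Omega)}^2\le C\|\bw\|_{L^2(\Gamma)}\|\bw\|_{H^1(\Gamma)} .
\]
\end{lemma}

\begin{proof}
We use the Bogovski\u{\i} operator $\mathcal B$ of the Lipschitz domain $\Omega$. For $f\in L^2(\Omega)$ with mean zero, it gives $\mathcal Bf\in H_0^1(\Omega)^d$ with $\nabla\cdot\mathcal Bf=f$ and, by \cite{GHH},
\[
\|\mathcal Bf\|_{H^1}\le C\|f\|_{L^2},\qquad \|\mathcal Bf\|_{L^2}\le C\|f\|_{(H^1(\Omega))'} .
\]
Interpolating a fixed smooth field supported near an interior point of a face of $\Sigma$, and normalizing, we obtain $\bpsi_h\in V_h$ with $\bpsi_h|_\Gamma=0$, $\int_\Omega\nabla\cdot\bpsi_h=1$ and $\|\bpsi_h\|_{H^1}\le C$.

Let $\bphi\in V_h$ have trace $\bw$ on $\Gamma$, and put
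\[
J=\int_{\partial\Omega}\bphi\cdot\bn,\qquad f=\nabla\cdot(\bphi-J\bpsi_h),\qquad \bx=\bphi-J\bpsi_h-\Pi_h\mathcal Bf .
\]
By \eqref{fortin}, $\bx\in X_F$, and its trace is $\bw$. This proves surjectivity. Integration by parts gives $\|f\|_{(H^1)'}\le C(\|\bphi\|_{L^2(\Omega)}+\|\bphi\|_{L^2(\partial\Omega)})$. Therefore
\begin{equation}\label{corr}
\|\bx\|_{H^1}\le C\|\bphi\|_{H^1},\qquad \|\bx\|_{L^2}\le C\big(\|\bphi\|_{L^2(\Omega)}+\|\bphi\|_{L^2(\partial\Omega)}+h\|\bphi\|_{H^1}\big).
\end{equation}

In the thin case, extend $\bw$ by zero to $\partial\Omega$. Interpolation and the inverse inequality give
\[
\|\bw\|_{H^{1/2}(\partial\Omega)}^2\le C\|\bw\|_{L^2(\Gamma)}\|\bw\|_{H^1(\Gamma)}\le Ch^{-1}\|\bw\|_{L^2(\Gamma)}^2 .
\]
The harmonic extension is bounded from $H^{1/2}(\partial\Omega)$ to $H^1(\Omega)$ and from $L^2(\partial\Omega)$ to $L^2(\Omega)$; see \cite{JK}. Let $\bphi$ be the Scott--Zhang interpolant \cite{SZ} of the harmonic extension of $\bw$. It has the same boundary values, and
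\[
\|\bphi\|_{H^1}\le C\|\bw\|_{H^{1/2}(\partial\Omega)},\qquad \|\bphi\|_{L^2}\le C\big(\|\bw\|_{L^2(\Gamma)}+h\|\bw\|_{H^{1/2}(\partial\Omega)}\big).
\]
The assertion follows from \eqref{corr}.
\end{proof}

\section{Thick structure models and other extensions}\label{sec:thick}

A thick structure has no mass concentrated on the interface. During one time step only a layer of width about $\Dt+h$ responds to the fluid. This changes the conclusion of Theorem~\ref{thm:thin}.

\begin{theorem}\label{thm:thick}
Consider a thick structure, with arbitrary fixed physical parameters, and let $k\in\{1,2\}$.
\begin{enumerate}
\item[(i)] Let $P$ be any predictor with $P'(0)\ne0$. There is $\varepsilon_0>0$ such that, if $\Dt+h\le\varepsilon_0$, the DN scheme has a mode that grows by a factor of at least $2$ in each step.
\item[(ii)] There is $\varepsilon_0>0$ such that, if $\Dt+h^2/\Dt\le\varepsilon_0$, the ND scheme with the predictor \eqref{PND} satisfies \eqref{energy} and \eqref{error}, with constants that depend only on $k$.
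\end{enumerate}
\end{theorem}

\begin{proof}
In this proof $C$ and $c$ may depend on the physical parameters, but not on $h$ or on $r\ge1$. We first show that every $\bu\in V_h$ with trace $\bw$ on $\Gamma$ satisfies
\begin{equation}\label{solidlift}
Z_S(r)[\bw]\le C(1+rh)\,\mathcal N+C(rh^2+r^{-1})\|\bu\|_{H^1(\Omega)}^2,\qquad \mathcal N:=\|\bu\|_{L^2(\Omega)}\|\bu\|_{H^1(\Omega)} .
\end{equation}
Extend $\bu$ to $\R^d$ by an operator that is bounded in both $L^2$ and $H^1$. On any hyperplane, the squared $L^2$ norm of the extension is at most $C\mathcal N$. Since $\Gamma$ lies in finitely many hyperplanes, the integral of $|\bu|^2$ over the $\varrho$-neighborhood of $\Gamma$ is at most $C\varrho\mathcal N$.

Take $\varrho=h+1/r$, and let $\bphi=\max\{0,1-\operatorname{dist}(\cdot,\Gamma)/\varrho\}\,\bu$ on $\Omega_S$. Then $\bphi|_\Gamma=\bw$ and
\[
\|\bphi\|_{L^2}^2\le C\varrho\,\mathcal N,\qquad \|\bphi\|_{H^1}^2\le C\big(\varrho^{-1}\mathcal N+\|\bu\|_{H^1(\Omega)}^2\big).
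\]
Let $\bphi_h\in X_S$ be a Scott--Zhang interpolant of $\bphi$ that preserves the trace on $\Gamma$. It satisfies the same $H^1$ bound. Since $h\le\varrho$, it also satisfies $\|\bphi_h\|_{L^2}^2\le C(\varrho\mathcal N+h^2\|\bu\|_{H^1(\Omega)}^2)$. Now $Z_S(r)[\bw]\le C(r\|\bphi_h\|_{L^2}^2+r^{-1}\|\bphi_h\|_{H^1}^2)$ and $r\varrho=1+rh$, which gives \eqref{solidlift}.

\emph{Proof of (i).} Choose a smooth function $q$ and a smooth field $\bpsi$, both supported near an interior point of a face of $\Gamma$, with $\int_\Gamma q\,\bpsi\cdot\bn=1$. Let $q_h$ and $\bpsi_h$ be their piecewise linear interpolants, and let $\bw=\bpsi_h|_\Gamma$. For small $h$, every $\bu\in X_F$ with trace $\bw$ satisfies
\[
\int_\Omega\nabla q_h\cdot\bu=\int_\Gamma q_h\,\bw\cdot\bn\ge\tfrac12 .
\]
Thus $\|\bu\|_{L^2}\ge c$ and $Z_F(r)[\bw]\ge cr$. Applying \eqref{solidlift} to $\bpsi_h$ gives $Z_S(r)[\bw]\le C(1+rh)$. In the DN ordering it follows that
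\[
\kappa(r)\ge\frac{c}{h+1/r}.
\]
Since $P(0)=0$ and $P'(0)\ne0$, there is a real $z_1$ with $|z_1|\le\frac12$ and $P(z_1)<0$. Condition \eqref{negative} holds at this point once $\Dt+h$ is small. It yields a mode proportional to $z_*^{-n}$ with $|z_*|<\frac12$.

\emph{Proof of (ii).} Given $\bw$, let $\bu\in X_F$ be the extension that attains $Z_F(r)[\bw]$. Korn's inequality gives $r\|\bu\|_{L^2}^2+\|\bu\|_{H^1}^2\le CZ_F(r)[\bw]$, and so $\mathcal N\le Cr^{-1/2}Z_F(r)[\bw]$. By \eqref{solidlift}, in the ND ordering,
\[
\kappa(r)\le C\big(r^{-1/2}+hr^{1/2}+h^2r\big).
\]
With $r=2k/\Dt$, the right-hand side is at most $C\varepsilon_0^{1/2}$ for $\varepsilon_0\le1$. Hence $\Theta=(2k+1)\kappa\le\frac12$ if $\varepsilon_0$ is small. Theorems~\ref{thm:stab} and~\ref{thm:error} apply with $\gamma=\frac12$.
\end{proof}

\begin{remark}
Part (i) extends the normal mode result of \cite{BHS} to general domains and predictors. The condition in (ii) is not a CFL condition, because refining the mesh never violates it. It holds on fine meshes whenever $\Dt=h^a$ with $0<a<2$, and the error has no negative power of $h$. However, $\varepsilon_0$ depends on the materials. A dimensional count suggests steps of order $\rho_f\mu/(\rho_s\mu_s)$, which is very small for arterial walls.
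\end{remark}

\begin{remark}
Assumption (A) allows $c_S\ne0$, so Theorems~\ref{thm:stab} and~\ref{thm:error} cover Kelvin--Voigt structures. They also cover composite walls made of a thin and a thick layer. There $Z_S$ is at least as large as the contribution of the thin layer, so Theorem~\ref{thm:thin} holds with the same $\kappa_0$.
\end{remark}

For light walls the threshold $\theta_k(\kappa)$ behaves like $2/(k^2\kappa)$, so the load is relaxed over a time of order $\kappa\Dt$. We close by showing that this cannot be improved if only $\kappa$ is known. The argument is related to the bounds on gain margins in feedback control \cite{Tan}.

\begin{proposition}\label{prop:opt}
Let $K>0$, and let $P$ be analytic in the unit disc with $P(0)=0$. Suppose that $T(z)$ is invertible for $|z|<1$ for every system in the DN ordering that satisfies (A) and $\kappa(2k/\Dt)\le K$. Then
\[
|P(x)|\le\frac{2}{kK}\,A(x)\qquad\text{for }0<x<1 .
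\]
For each fixed $x$, the predictor \eqref{PDN} with $\theta=\theta_k(K)$ attains this bound asymptotically as $K\to\infty$.
\end{proposition}

\begin{proof}
Consider the scalar systems $Z_S=s$, $Z_F=c+ms$, with $c,m>0$. For them, $\kappa(2k/\Dt)=c\Dt/(2k)+m$.

Suppose that $P/\delta$ takes a value $-1/(c\Dt)<-1/(2kK)$ in the disc. Then $\delta/\Dt+cP$ has a zero there, and it does not vanish at $z=0$. By Hurwitz's theorem, $T$ has a zero in the disc for all small $m>0$. For such $m$ we have $\kappa<K$, which is a contradiction.

By the open mapping theorem, $f=kKP/(2\delta)$ therefore omits $(-\infty,-\frac14]$. Since $f(0)=0$, it is subordinate to the Koebe function $z/(1-z)^2$. Hence $|f(x)|\le x/(1-x)^2$, which is the stated bound. For \eqref{PDN} we have $P(x)\sim k\theta A(x)$ as $\theta\to0$, and $\theta_k(K)\sim2/(k^2K)$.
\end{proof}

A traction that varies like $e^{t/t_0}$ is multiplied by $P(e^{-\Dt/t_0})$. For $t_0\ge\Dt$, the proposition bounds this factor by $Ct_0/(K\Dt)$. So the predicted load cannot follow the traction on time scales much shorter than $K\Dt$. The systems that force this bound are dominated by viscosity, and faster predictors may exist when the fluid load is known to be mostly inertial.

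\section{Conclusions}\label{sec:concl}

For the linear FSI problem and the first- and second-order schemes considered here, the stability of explicit coupling is decided by one computable eigenvalue. For thin walls the added-mass effect does not require a Robin condition or sub-iterations. A scalar relaxation of the load gives unconditional stability and second-order convergence with unmodified solvers. For thick walls the same criterion shows that, under refinement, the ordering of the solvers matters more than the densities.

We do not claim that these schemes are more efficient than Robin-type schemes. Their error constants grow with the added mass, and we report no computations. The analysis assumes a fixed domain, matching meshes and an open fluid boundary $\Sigma$. Moving domains, and operator-valued predictors that could reduce the delay $\kappa\Dt$, are not covered.

\end{document}
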